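# An order barrier for finite element approximations of Friedrichs-type systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

For hyperbolic and advection-dominated problems, finite element methods of degree $k$ satisfy $L^2$ error bounds of the form $Ch^{k+1/2}\|u\|_{H^{k+1}}$, half an order short of interpolation. It has been an open question whether a better method could remove this loss on general meshes. We give a negative answer. We state it in a variational formulation whose test space is a tuple of $L^2$ spaces, so that one space of broken polynomials contains the test functions of all the standard methods. On meshes with noncharacteristic faces, no method, linear or not, that tests the data against polynomials of degree $p$ can approximate all solutions in $H^s$ with an order above $s-s/(s+p+1)$. This exponent is sharp, and it equals $k+1/2$ when $p=k$ and $s=k+1$. We treat three examples: Friedrichs systems with or without small diffusion, the Oseen equations, and linear acoustics. For advection and advection–diffusion, we also exclude the optimal order for test functions of arbitrary shape that repeat from cell to cell of a uniform mesh.

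## 1 Introduction

Symmetric first-order systems in the sense of Friedrichs [11] describe transport and wave propagation, and they form the leading part of many models of viscous flow. Their finite element theory differs from the elliptic one in a persistent way. For a regular elliptic problem, piecewise polynomials of degree $k\ge1$ on a mesh of size $h$ give

$$\|u-u_h\|_{L^2(\Omega)}\le Ch^{k+1}\|u\|_{H^{k+1}(\Omega)}, \tag{1.1}$$

which is as good as interpolation. For the equation

$$-\varepsilon\Delta u+\beta\cdot\nabla u+\rho u=f, \tag{1.2}$$

with $\varepsilon=0$ or $\varepsilon\ll h$, the best bound known on general meshes has $h^{k+1/2}$ in place of $h^{k+1}$. It goes back to Johnson, Nävert & Pitkäranta [15] for the streamline diffusion method and to Johnson & Pitkäranta [16] for the discontinuous Galerkin (DG) method. The same order is obtained for Friedrichs systems [10, 15], for which new discretizations continue to appear [9].

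Peterson [18] and Zhou [24] used special meshes to show that the loss is real for low-degree versions of these two methods. In the other direction, the DG method reaches order $k+1$ on structured meshes if $\|u\|_{H^{k+2}}$ is admitted on the right-hand side [17, 19]. It satisfies estimate (1.1) itself on meshes fitted to the flow [5]. Petrov–Galerkin methods with optimal or nearly optimal test functions also aim at the best $L^2$ approximation. However, their error bounds either involve additional unknowns on the mesh skeleton [4, 8] or presuppose a stability property of the discrete test space [7].

Each of these results concerns a particular method. Roos & Stynes [20] ask whether *some* finite element method satisfies estimate (1.1) for equation (1.2) on general meshes, with $C$ independent of $\varepsilon$. The question is also discussed by John, Knobloch & Novo [14], and its counterpart for incompressible flow by García-Archilla, John & Novo [12].

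We state our results in the setting of Berggren & Hägg [2]. They obtain well-posed formulations of Friedrichs-type problems,

$$\text{find } u\in V \text{ such that } a(\hat v,u)=l(\hat v)\quad\forall\hat v\in L, \tag{1.3}$$

by taking $L$ to be a tuple of $L^2$ spaces, with one component for the equation and one for each side condition. Such test functions obey no continuity or boundary conditions. Methods with very different bilinear forms can therefore all be viewed as ways of processing the restriction of $l$ to one subspace $L_h\subset L$. The best accuracy available to any of them is determined by the functions $u$ that $a$ annihilates on $L_h$. A question about all methods thus becomes a question about the single form $a$.

When $L_h$ consists of piecewise polynomials of degree $p$, we find that the order of convergence in $L^2$, for solutions in $H^s$, is limited by

$$\mu(s,p)=s-\frac{s}{s+p+1}. \tag{1.4}$$

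Since $\mu(k+1,k)=k+1/2$, the DG method is already optimal among all methods that use its load vector. Since $\mu(s,p)<s$, no fixed increase of the test degree restores estimate (1.1). We know of no earlier lower bound of this kind.

After the preparations in § 2, we work through three examples (§ 3–§ 5). The first covers nonelliptic Friedrichs systems with constant coefficients, possibly with a small diffusion. There we prove the lower bound, show that it is sharp, and extend the negative answer for equation (1.2) to test functions that are not polynomials. The second example, the Oseen equations, adds a divergence constraint. The third, linear acoustics, has characteristic faces in every prismatic space–time mesh and needs a separate argument.

*Remark* 1.1. Some hypothesis on the test functions is unavoidable, since estimate (1.1) does hold when their supports follow the streamlines [5]. Ours is that they are polynomials on a mesh transversal to the flow (§ 3.1), or that they repeat on a uniform mesh (§ 3.3). Also, our results concern the norms in estimate (1.1). They do not exclude order $k+1$ with a stronger norm on the right-hand side.

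*Remark* 1.2. Several of our tools are classical. Theorem 2.2 is the basic principle of optimal recovery [13], which Werschulz [23] applied extensively to finite element data. Lemma 2.4 is modeled on the face bubbles of a posteriori error analysis [22]. The proof of theorem 3.5 uses a negative-norm argument like that in [6], and § 3.3 uses Poisson summation as in [21]. Exponents resembling (1.4) are known for individual difference schemes [3]. A related impossibility result for the Helmholtz equation is due to Babuška & Sauter [1].

## 2 The accuracy that a test space allows

Throughout, $\Omega\subset\mathbb R^d$, $d\ge2$, is a bounded Lipschitz domain with outward normal $\nu$, and $s\ge1$ and $p\ge0$ are integers. The norms of $H^i(\Omega)$ and $W^{i,\infty}(\Omega)$ are denoted $\|\cdot\|_i$ and $\|\cdot\|_{i,\infty}$. The polynomials of degree at most $q$ are denoted $\mathbb P_q$, and $\partial_\xi=\xi\cdot\nabla$. Positive constants $c$ and $C$ never depend on $h$ or $\varepsilon$. They depend on the mesh only through the constants in the hypotheses.

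### 2.1 Methods and their test spaces

Let

$$T=A(\partial)+B,\qquad A(\xi)=\sum_{j=1}^d\xi_jA_j,\qquad \widetilde T=-A(\partial)+B^T, \tag{2.1}$$

where $A_j$ and $B$ are constant real $n\times n$ matrices and the $A_j$ are symmetric. Split $A(\nu)=A^+-A^-$ into its positive and negative parts, and set $\operatorname{tr}^\pm u=(A^\pm)^{1/2}u|_{\partial\Omega}$. Following [2], we write the problem $Tu=f$, $\operatorname{tr}^-u=g$ in the form (1.3), with $\hat v=(v,v_-)\in L=L^2(\Omega)^n\times L^2(\partial\Omega)^n$ and

$$a(\hat v,u)=\int_\Omega v^TTu+\int_{\partial\Omega}v_-^T\operatorname{tr}^-u,\qquad l(\hat v)=\int_\Omega v^Tf+\int_{\partial\Omega}v_-^Tg. \tag{2.2}$$

Integration by parts gives, for $u,v\in H^1(\Omega)^n$,

$$a\big((v,\operatorname{tr}^-v),u\big)=\int_\Omega u^T\widetilde Tv+\int_{\partial\Omega}(\operatorname{tr}^+u)^T\operatorname{tr}^+v. \tag{2.3}$$

We also consider $T_\varepsilon=T-\varepsilon\Delta$. When $\varepsilon>0$, we replace $T$ by $T_\varepsilon$ and $\operatorname{tr}^-u$ by $u|_{\partial\Omega}$ in definition (2.2), and we assume that $s\ge2$. In all cases, $a$ is continuous on $L\times H^s(\Omega)^n$.

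**Definition 2.1.** Let $L_h$ be a subspace of $L$. A *method with test space $L_h$* is any rule that assigns an approximation $u_h\in L^2(\Omega)^n$ to the data and that depends on the data only through $l|_{L_h}$.

The rule may be nonlinear and nonlocal, it may depend in any way on the coefficients and the mesh, and its trial space is arbitrary. Define

$$N_h=\{u\in H^s(\Omega)^n\mid a(\hat v,u)=0\ \ \forall\hat v\in L_h\},\qquad R_s(L_h)=\sup_{u\in N_h\setminus\{0\}}\frac{\|u\|_0}{\|u\|_s}. \tag{2.4}$$

**Theorem 2.2.** *The number $R_s(L_h)$ is the smallest $R$ for which some method with test space $L_h$ satisfies $\|u-u_h\|_0\le R\|u\|_s$ for all solutions $u\in H^s(\Omega)^n$.*

*Proof.* If $u\in N_h$, then the solutions $u$ and $-u$ give the same input, and hence the same $u_h$. One of the two errors $\|\pm u-u_h\|_0$ is at least $\|u\|_0$.

Conversely, let $u_h$ be the $H^s$-orthogonal projection of $u$ onto $N_h^\perp$. It is determined by $l|_{L_h}$. Since $u-u_h\in N_h$ and $\|u-u_h\|_s\le\|u\|_s$, the estimate holds with $R=R_s(L_h)$. □

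Given a mesh, let $L_h^p$ be the space of tuples whose components are polynomials of degree at most $p$ on each element and on each boundary face, respectively.

*Remark* 2.3. For constant coefficients and elementwise constant stabilization parameters, the following methods of degree $p$ on simplices all have test space $L_h^p$: the Galerkin, streamline diffusion, least-squares, local projection, interior penalty, DG, and hybridized DG methods, as well as algebraic flux correction. Any postprocessing of their results is included. Petrov–Galerkin methods with enriched polynomial test functions correspond to a larger $p$ or a finer mesh.

### 2.2 Matching moments by local corrections

Fix a ball $\omega$ with $\bar\omega\subset\Omega$, and let $\omega'$ be the concentric ball of half the radius. Our lower bounds depend only on the mesh near $\omega$. There, we assume it to be a face-to-face mesh of open convex polytopes, with a distinguished set $\mathscr F_h$ of faces, such that the following holds for a fixed $c_0\in(0,1)$.

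**(M1)** Each element has diameter at most $h$ and contains a ball of radius $c_0h$.

**(M2)** Each $F\in\mathscr F_h$ contains the center $x_F$ of a ball of radius $c_0h$ that $F$ cuts into two open half balls, one in each adjacent element.

**(M3)** Any two elements that meet the same open ball of radius $h$ contained in $\omega$ are joined by a chain of at most $1/c_0$ elements, in which consecutive elements share a face in $\mathscr F_h$.

For shape-regular, quasi-uniform meshes of simplices, prisms, or boxes, these conditions hold with $\mathscr F_h$ the set of all faces near $\omega$. Condition (M3) also allows unfavorable faces to be left out, if they can be bypassed.

For $q\ge0$, let $Z_h^q$ be the space of functionals on $C_0^\infty(\omega)^n$ of the form

$$\langle z,\phi\rangle=\sum_K\int_Kv_K^T\phi+\sum_{F\in\mathscr F_h}\int_Fr_F^T\phi,\qquad v_K\in\mathbb P_q^n,\quad r_F\in\mathbb P_{q+1}(F)^n. \tag{2.5}$$

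The face terms will be needed only in § 4.

Let $P(\partial)$ be an $n\times n$ operator with constant coefficients and of exact order $m\in\{1,2\}$. A unit vector $\nu$ is *noncharacteristic* for $P$ if $P_m(\nu)$ is invertible, where $P_m$ is the part of order $m$. In the compact sets of operators below, the order may vary from one member to another. The following lemma is proved in the appendix.

**Lemma 2.4.** *Let $\mathscr P$ be a compact set of operators for which the coordinate vector $e_d$ is noncharacteristic, and let $D=\{y\in\mathbb R^d\mid |y|<c_0\}$. For each $P\in\mathscr P$ and each linear functional $\Lambda$ on $\mathbb P_q(\mathbb R^d)^n\times\mathbb P_{q+1}(\mathbb R^{d-1})^n$, there is a $w\in C_0^\infty(D)^n$ such that*

$$\int_Dv^TPw+\int_{y_d>0}j^TPw+\int_{y_d=0}r^TPw=\Lambda(j,r) \tag{2.6}$$

*for all $v,j\in\mathbb P_q(\mathbb R^d)^n$ and $r\in\mathbb P_{q+1}(\mathbb R^{d-1})^n$. Moreover, $\|w\|_{C^i}\le C_i|\Lambda|$ for each $i$, with $C_i$ independent of $P$ and $\Lambda$.*

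The next lemma is the main step. It says that, as far as the test functions can tell, a derivative of order $q+1$ can be cancelled by corrections located at the faces.

**Lemma 2.5.** *Let $\mathscr K$ be a compact set of pairs $(P,\nu)$ with $\nu$ noncharacteristic for $P$. Assume (M1)–(M3), that $h$ is small, and that $(P,\nu_F)\in\mathscr K$ for each $F\in\mathscr F_h$, where $\nu_F$ is a normal to $F$. Let $|\xi|=1$, and let $G\in C_0^\infty(\omega')^n$ satisfy $h^i\|G\|_{i,\infty}\le\gamma$ for $0\le i\le q+1$. Then there is a $w\in C_0^\infty(\omega)^n$ such that*

$$\langle z,P(h\partial)w\rangle=\langle z,(h\partial_\xi)^{q+1}G\rangle\quad\forall z\in Z_h^q,\qquad h^i\|w\|_{i,\infty}\le C_i\gamma\quad\forall i\ge0. \tag{2.7}$$

*Proof.* Take a partition of unity $(\phi_\alpha)$ subordinate to balls of radius $h$ with bounded overlap, such that derivatives of order $i$ are $O(h^{-i})$. Set $G_\alpha=(h\partial_\xi)^{q+1}(\phi_\alpha G)$. Then $|G_\alpha|\le C\gamma$, and $G_\alpha$ is orthogonal to $\mathbb P_q^n$.

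Let $z$ be as in expression (2.5), with each $v_K$ regarded as a polynomial on $\mathbb R^d$. For each $\alpha$ with $G_\alpha\ne0$, fix an element $K_\alpha$ that meets the corresponding ball. Then

$$\langle z,G_\alpha\rangle=\sum_K\int_K(v_K-v_{K_\alpha})^TG_\alpha+\sum_{F\in\mathscr F_h}\int_Fr_F^TG_\alpha. \tag{2.8}$$

By (M1), the number of nonzero terms is bounded. By (M3), each difference $v_K-v_{K_\alpha}$ that occurs is a signed sum of boundedly many jumps $j_F$. Here $F\in\mathscr F_h$ lies within distance $Ch$ of the ball, and $j_F\in\mathbb P_q^n$ is the polynomial on the side of $F$ into which $\nu_F$ points, minus the one on the other side. The chains are chosen independently of $z$.

At each face, introduce coordinates $x=x_F+hO_Fy$, where $O_F$ is orthogonal and $O_Fe_d=\nu_F$. Let $\hat\jmath_F$ and $\hat r_F$ be $j_F$ and $r_F/h$ expressed in $y$. Summing identity (2.8) over $\alpha$ and using equivalence of norms for polynomials, we obtain

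$$\langle z,(h\partial_\xi)^{q+1}G\rangle=h^d\sum_{F\in\mathscr F_h}\Lambda_F(\hat\jmath_F,\hat r_F),\qquad|\Lambda_F|\le C\gamma. \tag{2.9}$$

The functionals $\Lambda_F$ do not depend on $z$, and they vanish unless $F$ is within distance $Ch$ of $\omega'$.

In the new coordinates, $P(h\partial_x)=P(O_F\partial_y)$. These operators lie in a fixed compact set for which $e_d$ is noncharacteristic. Let $w_F$ be the function given by lemma 2.4 for $\Lambda_F$, with $w_F=0$ if $\Lambda_F=0$, and regard it as a function of $x$. By (M2) and identity (2.6),

$$\langle z,P(h\partial)w_F\rangle=h^d\Lambda_F(\hat\jmath_F,\hat r_F).$$

The supports of the $w_F$ have bounded overlap and lie in $\omega$ for small $h$. Thus $w=\sum_Fw_F$ satisfies (2.7). □

## 3 Example 1: advection and related systems

### 3.1 A lower bound

We assume that $T$ is not elliptic, that is, that there are unit vectors $\xi\in\mathbb R^d$ and $e\in\mathbb R^n$ such that

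$$A(\xi)e=0. \tag{3.1}$$

A mesh is *transversal* if it satisfies (M1)–(M3) and

$$|\det A(\nu_F)|\ge c_0\qquad\forall F\in\mathscr F_h. \tag{3.2}$$

For equation (1.2), we have $A(\xi)=\beta\cdot\xi$, and any unit vector $\xi\perp\beta$ satisfies condition (3.1). The standard uniform triangulations of the unit square are transversal for $\beta=(1,\sqrt2)$, for instance.

Define

$$\theta=\max\Big\{h^{1/(s+p+1)},\ (\varepsilon/h)^{1/(s+p-1)}\Big\},\qquad\lambda=\theta/h, \tag{3.3}$$

where the second entry is omitted when $\varepsilon=0$. If $\theta$ is small, then so are $h$ and $\varepsilon/h$, and $\lambda\ge1/\theta$ is large. A wave with wavenumber $\lambda$ is well resolved by the mesh, since $\lambda h=\theta$. Nevertheless, a small perturbation of it is invisible to the test functions.

**Lemma 3.1.** *There is a $\theta_0>0$ such that, for $\theta\le\theta_0$ and each transversal mesh, there is a $u\in C_0^\infty(\omega)^n$ with*

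$$\langle z,T_\varepsilon u\rangle=0\quad\forall z\in Z_h^p,\qquad\|u\|_0\ge c,\qquad\|u\|_{s,\infty}\le C\lambda^s. \tag{3.4}$$

*If $s\ge2$, then also $\|\partial_\xi u\|_0\ge c\lambda$.*

*Proof.* Fix a nonzero real function $\chi\in C_0^\infty(\omega')$, and set

$$U=\chi(x)\cos(\lambda\xi\cdot x)\,e,\qquad u_0=(\lambda^{-1}\partial_\xi)^{p+1}U. \tag{3.5}$$

Up to a phase shift and an error $O(1/\lambda)$, the functions $u_0$ and $\lambda^{-1}\partial_\xi u_0$ both equal $U$. Hence, for large $\lambda$,

$$\|u_0\|_0\ge c,\qquad\|\partial_\xi u_0\|_0\ge c\lambda,\qquad\|u_0\|_{i,\infty}\le C_i\lambda^i. \tag{3.6}$$

By condition (3.1), $A(\partial)U=\cos(\lambda\xi\cdot x)A(\nabla\chi)e$, and therefore $\|T_\varepsilon U\|_{i,\infty}\le C_i\lambda^i(1+\varepsilon\lambda^2)$. Since the coefficients are constant,

$$hT_\varepsilon u_0=(h\partial_\xi)^{p+1}G,\qquad G=h\theta^{-p-1}T_\varepsilon U.$$

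By definition (3.3), for $0\le i\le p+1$,

$$h^i\|G\|_{i,\infty}\le C\theta^{-p-1}\Big(h+\frac\varepsilon h\theta^2\Big)\le C\theta^s. \tag{3.7}$$

Now $hT_\varepsilon=P(h\partial)$, where $P=A(\partial)+hB-(\varepsilon/h)\Delta$. The pairs

$$\big(A(\partial)+\alpha_1B-\alpha_2\Delta,\ \nu\big),\qquad\alpha_1,\alpha_2\in[0,1],\quad|\nu|=1,\quad|\det A(\nu)|\ge c_0,$$

form a compact set. In each pair, $\nu$ is noncharacteristic: the leading part at $\nu$ is $-\alpha_2I$ if $\alpha_2>0$ and $A(\nu)$ if $\alpha_2=0$. Lemma 2.5 thus yields a $w\in C_0^\infty(\omega)^n$ such that $u=u_0-w$ satisfies the first condition in (3.4), and

$$\|w\|_{i,\infty}\le C\theta^sh^{-i}=C\theta^{s-i}\lambda^i,\qquad0\le i\le s. \tag{3.8}$$

For small $\theta_0$, the remaining claims follow from bounds (3.6) and (3.8). □

**Theorem 3.2.** *Assume condition (3.1), that the mesh is transversal, and that $h$ and $\varepsilon/h$ are sufficiently small. Then*

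$$R_s(L_h^p)\ge c\min\Big\{h^{\mu(s,p)},\ h^s(h/\varepsilon)^{s/(s+p-1)}\Big\}, \tag{3.9}$$

*where the second entry is omitted when $\varepsilon=0$. In particular, every method with test space $L_h^k$ has a nonzero smooth solution $u$ for which*

$$\|u-u_h\|_0\ge ch^{k+1/2}\|u\|_{k+1}, \tag{3.10}$$

*provided that $\varepsilon=0$, or that $k\ge1$ and $\varepsilon\le h^{2-1/(k+1)}$.*

*Proof.* The function $u$ of lemma 3.1 vanishes near $\partial\Omega$, so it belongs to $N_h$. Hence $R_s(L_h^p)\ge c\lambda^{-s}=c(h/\theta)^s$, which is bound (3.9). If $s=k+1$, $p=k$, and $\varepsilon$ is as stated, then $\theta=h^{1/(2k+2)}$. Inequality (3.10) follows by applying the method to $\pm u$. □

*Remark* 3.3. By bound (3.9), estimate (1.1) fails for every fixed test degree as soon as the mesh Péclet number $h/\varepsilon$ tends to infinity. Uniform quasi-optimality in $L^2$ would imply estimate (1.1), so it fails as well. Refining the test mesh a fixed number of times does not help, as long as the refined mesh is transversal. Since $u$ has compact support, these conclusions hold for any homogeneous boundary conditions, however they are imposed. They also hold with $\|u\|_{s,\infty}$ in place of $\|u\|_s$.

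### 3.2 The lower bound is sharp

Let $\varepsilon=0$. For $s=p+1$ and $B+B^T$ positive definite, the upper bound that matches theorem 3.2 is the classical estimate for the DG method [10, 16]. To treat larger test degrees, we use identity (2.3) and the following regularity property of the adjoint problem.

**(R)** For each $\phi\in C_0^\infty(\Omega)^n$, there is a $v\in H^{p+1}(\Omega)^n$ with $\widetilde Tv=\phi$, $\operatorname{tr}^+v=0$, and $\|v\|_{p+1}\le C\|\phi\|_{p+1}$.

**Lemma 3.4.** *Let $\Omega$ be a convex polytope. Assume that $A(\eta)$ is positive definite for some $\eta\in\mathbb R^d$, and that $A(\nu)$ is positive or negative semidefinite on each face of $\Omega$. Then (R) holds for all $p$.*

The lemma covers scalar advection on any convex polytope, with $\eta=\beta\neq0$. It also covers symmetric hyperbolic systems on convex space–time polytopes with spacelike faces.

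*Proof.* Set $t=\eta\cdot x$, and choose $t_0$ such that $t>t_0$ on $\bar\Omega$. Let $v$ be the smooth solution of the symmetric hyperbolic system $\widetilde Tv=\phi$ in $\mathbb R^d$ that vanishes for large $t$. Its support meets $\{t\ge t_0\}$ in a compact set.

As in [2], we use an exponential weight. For a polyhedral set $D\subset\{t>t_0\}$ with outward normal $\nu_D$,

$$\int_D\mathrm e^{\sigma t}v^T\widetilde Tv=\int_D\mathrm e^{\sigma t}v^T\Big(\frac\sigma2A(\eta)+B\Big)v-\frac12\int_{\partial D}\mathrm e^{\sigma t}v^TA(\nu_D)v.$$

Fix $\sigma$ large. If $A(\nu_D)\le0$ on $\partial D$, it follows that

$$\|\mathrm e^{\sigma t/2}v\|_{L^2(D)}\le C\|\mathrm e^{\sigma t/2}\phi\|_{L^2(D)}.$$

Applied on $D=\{t>t_0\}$ to $v$ and its derivatives, this inequality gives the bound in (R).

Next, consider a face of $\Omega$ with $A(\nu)\ge0$, and let $D$ be the part of $\{t>t_0\}$ beyond the hyperplane of that face. By convexity, $\phi=0$ in $D$, so $v=0$ on the face. On the other faces, $A^+=0$. □

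**Theorem 3.5.** *Let $\Omega$ be a polytope with a shape-regular, quasi-uniform simplicial mesh. Assume (R) and that $1\le s\le p+1$. Then*

$$R_s(L_h^p)\le Ch^{\mu(s,p)}. \tag{3.11}$$

*If condition (3.1) holds and the mesh is transversal, then $\mu(s,p)$ is therefore the exact optimal order of methods with test space $L_h^p$.*

*Proof.* Let $u\in N_h$, and let $\Pi$ be the elementwise $L^2$ projection onto $\mathbb P_p^n$. Then $\Pi Tu=0$. Moreover, $\operatorname{tr}^-u$ is orthogonal to $\operatorname{tr}^-\Pi u$, since $A^-$ is constant on each boundary face. The standard approximation and trace estimates give

$$\|Tu\|_0=\|(I-\Pi)Tu\|_0\le Ch^{s-1}\|u\|_s,$$

$$\|\operatorname{tr}^-u\|_{L^2(\partial\Omega)}\le\|\operatorname{tr}^-(u-\Pi u)\|_{L^2(\partial\Omega)}\le Ch^{s-1/2}\|u\|_s.$$

Let $\phi$ and $v$ be as in (R). By identity (2.3), and since $(\Pi v,\operatorname{tr}^-\Pi v)\in L_h^p$,

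$$\begin{aligned}\int_\Omega u^T\phi&=a\big((v-\Pi v,\operatorname{tr}^-(v-\Pi v)),u\big)\\&\le C\big(h^{p+1}h^{s-1}+h^{p+1/2}h^{s-1/2}\big)\|v\|_{p+1}\|u\|_s\le Ch^{s+p}\|\phi\|_{p+1}\|u\|_s.\end{aligned} \tag{3.12}$$

That is, $\|u\|_{-p-1}\le Ch^{s+p}\|u\|_s$, where the norm on the left is dual to that of $H_0^{p+1}(\Omega)^n$.

It remains to interpolate. Take an auxiliary shape-regular, quasi-uniform triangulation of $\Omega$ of size $\delta\le1$. On each of its simplices $S$, Rellich's theorem and scaling give

$$\|u\|_{L^2(S)}\le C\delta^s|u|_{H^s(S)}+C\delta^{-p-1}\sup_{\phi\in C_0^\infty(S)^n\setminus\{0\}}\frac{\int_Su^T\phi}{|\phi|_{H^{p+1}(S)}}.$$

We square and sum these inequalities. Since test functions in different simplices have disjoint supports, the sum of the squared suprema is at most $C\|u\|_{-p-1}^2$. Thus

$$\|u\|_0\le C\big(\delta^s+\delta^{-p-1}h^{s+p}\big)\|u\|_s.$$

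The choice $\delta=h^{(s+p)/(s+p+1)}$ yields bound (3.11). The last claim follows from theorems 2.2 and 3.2. □

### 3.3 Test functions that are not polynomials

Exponential fitting, residual-free bubbles, and locally computed optimal test functions lead outside $L_h^p$. On a uniform mesh and with constant coefficients, however, such constructions produce the same functions in every cell. This property alone rules out estimate (1.1).

Let $T_\varepsilon$ be the scalar operator in equation (1.2), with constants $\beta$ and $\rho\ge0$. We assume that, for some $N_0$,

$$|\beta\cdot\ell|\ge c|\ell|^{-N_0}\qquad\forall\ell\in\mathbb Z^d\setminus\{0\}. \tag{3.13}$$

This condition holds for almost every $\beta$, and for $\beta=(1,\sqrt2)$ in particular. We consider two cases:

(a) $\varepsilon=0$, $\Omega$ is convex, and inflow data are prescribed;

(b) $\varepsilon=h^2$, $\partial\Omega$ is smooth, and Dirichlet data are prescribed.

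Let $Y=(0,1)^d$. We say that $L_h$ has *$M$ shapes per cell* if there are $\varphi_1,\dots,\varphi_M\in L^2(Y)$ with the following property. For each $(v,v_-)\in L_h$ and each $j\in\mathbb Z^d$ with $h(j+Y)\subset\omega$, the restriction of $v$ to $h(j+Y)$ is a linear combination of the functions $\varphi_i(x/h-j)$. The shapes may depend in any way on $h$ and on the coefficients.

**Theorem 3.6.** *Assume condition (3.13) and that $L_h$ has $M$ shapes per cell, with $M$ independent of $h$. In cases (a) and (b), for small $h$,*

$$R_s(L_h)\ge ch^{s-s/(s+M)}, \tag{3.14}$$

*where $c$ does not depend on the shapes.*

*Proof.* We first construct a source that the test functions cannot detect, and then estimate the corresponding solution. Complex-valued functions are allowed until the last step.

*The profile.* Fix a unit vector $\xi\perp\beta$ and a real $\psi\in C_0^\infty(Y)$ with $\int\psi=1$. By counting dimensions, there is a real polynomial $Q$ of degree at most $M$, whose largest coefficient has modulus one, such that $f_0=Q(\partial_\xi)\psi$ is orthogonal to $\varphi_1,\dots,\varphi_M$. Each derivative of $f_0$ is bounded independently of $h$ and of the shapes.

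In this proof, let $\theta=h^{1/(s+M)}$. The polynomial $t\mapsto Q(\mathrm i\theta t)$ has a coefficient of modulus at least $\theta^M$. By equivalence of norms, there is a $\tau\in[\theta,2\theta]$ with $|Q(\mathrm i\tau)|\ge c\theta^M$. For small $h$, the number

$$\kappa=\int_Yf_0(y)\mathrm e^{-\mathrm i\tau\xi\cdot y}\,dy=Q(\mathrm i\tau)\int_Y\psi(y)\mathrm e^{-\mathrm i\tau\xi\cdot y}\,dy$$

therefore satisfies

$$|\kappa|\ge c\theta^M,\qquad\text{that is,}\qquad h\le C|\kappa|\theta^s. \tag{3.15}$$

*The source.* Set $\lambda=\tau/h$, $\zeta_\ell=\lambda\xi+2\pi\ell/h$, and $E_\ell(x)=\mathrm e^{\mathrm i\zeta_\ell\cdot x}$. For smooth $b$, we have $T_\varepsilon(E_\ell b)=E_\ell(\sigma_\ell+D_\ell)b$, where

$$\sigma_\ell=\mathrm i\beta\cdot\zeta_\ell+\varepsilon|\zeta_\ell|^2+\rho,\qquad D_\ell=(\beta-2\mathrm i\varepsilon\zeta_\ell)\cdot\nabla-\varepsilon\Delta.$$

Since $\beta\cdot\xi=0$ and $\varepsilon\le h^2$, the number $\sigma_0$ is bounded, and the coefficients of $D_\ell$ are at most $C(1+|\ell|)$. By condition (3.13), $|\sigma_\ell|\ge ch^{-1}|\ell|^{-N_0}$ for $\ell\ne0$.

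Fix a nonzero $\chi\in C_0^\infty(\omega')$, let $b_0=(\sigma_0+D_0)\chi$, and define

$$f(x)=\sum_{j\in\mathbb Z^d}(E_0b_0)(hj)\,f_0(x/h-j). \tag{3.16}$$

For small $h$, all cells that meet the support of $f$ lie in $\omega$. By the choice of $f_0$, we have $\int_\Omega vf=0$ for each $(v,v_-)\in L_h$.

The convolution $S\phi(x)=\int_Yf_0(y)\phi(x-hy)\,dy$ commutes with $T_\varepsilon$. Poisson summation, applied to $y\mapsto f_0(y)(E_0b_0)(x-hy)$, gives

$$f=\sum_{\ell\in\mathbb Z^d}S(E_\ell b_0)=T_\varepsilon S(E_0\chi)+\sum_{\ell\ne0}S(E_\ell b_0). \tag{3.17}$$

*The terms with $\ell\ne0$.* For $b\in C_0^\infty(\omega')$,

$$S(E_\ell b)(x)=E_\ell(x)\int_Yf_0(y)\mathrm e^{-\mathrm ih\zeta_\ell\cdot y}b(x-hy)\,dy. \tag{3.18}$$

If $\ell\ne0$, then $|\ell|\le|h\zeta_\ell|\le C|\ell|$. Integrating by parts $N+i$ times in $y$, we find that

$$\|S(E_\ell b)\|_{i,\infty}\le C_{N,i}\,h^{-i}|\ell|^{-N}\|b\|_{N+2i,\infty}\qquad\forall N,i\ge0. \tag{3.19}$$

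With $J=3s+1$, set

$$b_\ell=\sigma_\ell^{-1}\sum_{r=0}^{J-1}(-D_\ell/\sigma_\ell)^rb_0,\qquad g_\ell=(-D_\ell/\sigma_\ell)^Jb_0,$$

so that $(\sigma_\ell+D_\ell)b_\ell=b_0-g_\ell$. There is an $N_1$, depending only on $J$ and $N_0$, such that for all $i$,

$$\|b_\ell\|_{i,\infty}\le C_ih|\ell|^{N_1},\qquad\|g_\ell\|_{i,\infty}\le C_ih^J|\ell|^{N_1}.$$

By bound (3.19), the series $w=\sum_{\ell\ne0}S(E_\ell b_\ell)$ and $g=\sum_{\ell\ne0}S(E_\ell g_\ell)$ define functions in $C_0^\infty(\omega)$. They satisfy

$$T_\varepsilon\big(S(E_0\chi)+w\big)=f-g,\qquad\|w\|_{i,\infty}\le C_ih^{1-i},\qquad\|g\|_s\le Ch^{2s+1}. \tag{3.20}$$

*The solution.* Let $z$ solve $T_\varepsilon z=g$ with zero boundary data. In case (a), we take $z(x)=\int_0^\infty\mathrm e^{-\rho t}g(x-t\beta)\,dt$. This function vanishes on the inflow boundary, by convexity, and $\|z\|_s\le C\|g\|_s$. In case (b), the energy estimate gives $\|z\|_1\le C\varepsilon^{-1}\|g\|_0$, and elliptic regularity gives $\|z\|_{i+1}\le C\varepsilon^{-1}(\|g\|_{i-1}+\|z\|_i)$ for $i\ge1$. Thus $\|z\|_s\le C\varepsilon^{-s}\|g\|_s$. In both cases, $\|z\|_s\le Ch$.

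The function $u=S(E_0\chi)+w+z$ satisfies $T_\varepsilon u=f$ and has zero boundary data, so its real and imaginary parts belong to $N_h$. By expression (3.18), $S(E_0\chi)=E_0(\kappa\chi+\tilde\chi)$, where $\|\tilde\chi\|_{s,\infty}\le Ch$. Bounds (3.15) and (3.20) now give, for small $h$,

$$\|u\|_0\ge c|\kappa|-Ch\ge c|\kappa|,\qquad\|u\|_s\le C\big(|\kappa|\lambda^s+h^{1-s}\big)\le C|\kappa|\lambda^s.$$

The real or the imaginary part of $u$ satisfies the same two bounds. Hence $R_s(L_h)\ge c\lambda^{-s}\ge c(h/\theta)^s$, which is bound (3.14). □

*Remark* 3.7. The shapes enter the proof only as $M$ linear functionals on $C_0^\infty(Y)$. The theorem therefore also covers methods that sample $f$ at a fixed number of quadrature points, placed in the same way in each cell.

## 4 Example 2: the Oseen equations

Next, we consider

$$-\varepsilon\Delta\boldsymbol u+(\beta\cdot\nabla)\boldsymbol u+\rho\boldsymbol u+\nabla\pi=\boldsymbol f,\qquad\nabla\cdot\boldsymbol u=0\quad\text{in }\Omega,\qquad\boldsymbol u=0\quad\text{on }\partial\Omega, \tag{4.1}$$

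with $\varepsilon>0$ and constants $\beta\ne0$ and $\rho\ge0$. The test tuple now has one component for each of the three equations. As before, $L_h^p$ denotes its piecewise polynomial subspace. It contains the test functions of the usual stabilized methods and of the $H(\operatorname{div})$-conforming and pressure-robust ones.

Lemma 3.1 cannot be applied to the velocity directly, since the correction must be divergence free. We apply it to a stream function instead. This is the reason for the face terms in definition (2.5).

**Theorem 4.1.** *Let $p\ge1$. Assume (M1)–(M3), that every face meeting $\omega$ belongs to $\mathscr F_h$, and that $|\beta\cdot\nu_F|\ge c_0$ for all $F\in\mathscr F_h$. Let $\theta$, given by definition (3.3), be sufficiently small. Then, for every method with test space $L_h^p$, problem (4.1) has a solution with $\pi=0$ and nonzero $\boldsymbol u\in C_0^\infty(\omega)^d$ such that*

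$$\|\boldsymbol u-\boldsymbol u_h\|_0\ge c(h/\theta)^s\|\boldsymbol u\|_s. \tag{4.2}$$

*For $s=k+1$, $p=k$, and $\varepsilon\le h^{2-1/(k+1)}$, the right-hand side is $ch^{k+1/2}\|\boldsymbol u\|_{k+1}$.*

*Proof.* Let $T_\varepsilon$ be the scalar operator in equation (1.2), let $b=\beta/|\beta|$, and let $\xi\perp b$ be a unit vector. Replacing $(s,p)$ by $(s+1,p-1)$ does not change $\theta$. Lemma 3.1 thus provides a scalar $\psi\in C_0^\infty(\omega)$ with

$$\langle z,T_\varepsilon\psi\rangle=0\quad\forall z\in Z_h^{p-1},\qquad\|\partial_\xi\psi\|_0\ge c\lambda,\qquad\|\psi\|_{s+1,\infty}\le C\lambda^{s+1}. \tag{4.3}$$

The field $\boldsymbol u=b\,\partial_\xi\psi-\xi\,\partial_b\psi$ is divergence free. Together with $\pi=0$, it solves problem (4.1) for

$$\boldsymbol f=b\,\partial_\xi T_\varepsilon\psi-\xi\,\partial_bT_\varepsilon\psi.$$

Let $\boldsymbol v$ be a piecewise polynomial field of degree at most $p$. Elementwise integration by parts turns $\int_\Omega\boldsymbol v\cdot\boldsymbol f$ into a sum of moments of $T_\varepsilon\psi$, of degree at most $p-1$ on elements and at most $p$ on faces. All of these vanish by (4.3). Consequently, the method returns the same $\boldsymbol u_h$ for $\boldsymbol u$ and for $-\boldsymbol u$. Since $\|\boldsymbol u\|_0\ge c\lambda$ and $\|\boldsymbol u\|_s\le C\lambda^{s+1}$, one of the two satisfies inequality (4.2). □

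Since the pressure vanishes, inequality (4.2) is unaffected if any norm of $\pi$ is added to $\|\boldsymbol u\|_s$.

## 5 Example 3: linear acoustics

Finally, let $\Omega=\Omega_0\times(0,t_1)$ be a space–time cylinder in $\mathbb R^d$, and consider

$$\partial_t\boldsymbol u+\nabla\pi=\boldsymbol f_1,\qquad\partial_t\pi+\nabla\cdot\boldsymbol u=f_2, \tag{5.1}$$

where $\nabla$ acts on the spatial variables. As in [2], the test tuple has separate components for the system, the impedance boundary condition, and the initial condition. Since our solutions will have compact support, the argument applies equally to other homogeneous side conditions.

In two or more space dimensions, every face parallel to the time axis is characteristic for system (5.1). Theorem 3.2 therefore does not apply to prismatic meshes. These faces are, however, noncharacteristic for the wave operator $\Box=\partial_t^2-\Delta$. Writing $\nu_F=(\nu_x,\nu_t)$, we assume (M1)–(M3) with

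$$\big|\nu_t^2-|\nu_x|^2\big|\ge c_0\qquad\forall F\in\mathscr F_h. \tag{5.2}$$

This condition holds for the product of *any* shape-regular, quasi-uniform spatial mesh with time steps comparable to $h$. Within this class of meshes, there is thus no counterpart to fitting the mesh to the flow.

**Theorem 5.1.** *Assume (M1)–(M3) and condition (5.2), and let $h$ be small. Then, for system (5.1),*

$$R_s(L_h^p)\ge ch^{\mu(s,p)}. \tag{5.3}$$

*In particular, no method with test space $L_h^k$ approximates all solutions $(\boldsymbol u,\pi)\in H^{k+1}(\Omega)^d$ in $L^2(\Omega)^d$ with an error bound of order greater than $k+1/2$.*

*Proof.* Let $\theta=h^{1/(s+p+1)}$ and $\lambda=\theta/h$. Choose a unit vector $\xi=(\xi_x,\xi_t)$ with $\xi_t^2=|\xi_x|^2$, and define the scalar functions $U$ and $u_0$ by expression (3.5) with $e=1$. They satisfy bounds (3.6).

The terms of order $\lambda^2$ in $\Box U$ cancel, so $\|\Box U\|_{i,\infty}\le C_i\lambda^{i+1}$. Thus

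$$h^2\Box u_0=(h\partial_\xi)^{p+1}G,\qquad G=h^2\theta^{-p-1}\Box U,$$

where $h^i\|G\|_{i,\infty}\le Ch\theta^{-p}=C\theta^{s+1}$ for $0\le i\le p+1$.

By condition (5.2), lemma 2.5 applies with $P=\Box$. It yields a $w\in C_0^\infty(\omega)$ such that $\psi=u_0-w$ satisfies $\langle z,\Box\psi\rangle=0$ for all $z\in Z_h^p$, and

$$\|w\|_{1,\infty}\le C\theta^s\lambda,\qquad\|w\|_{s+1,\infty}\le C\lambda^{s+1}.$$

The pair $(\boldsymbol u,\pi)=(-\nabla\psi,\partial_t\psi)$ has compact support and solves system (5.1) with $\boldsymbol f_1=0$ and $f_2=\Box\psi$. Hence it belongs to $N_h$. For small $h$,

$$\|(\boldsymbol u,\pi)\|_0\ge\|\partial_\xi\psi\|_0\ge c\lambda,\qquad\|(\boldsymbol u,\pi)\|_s\le C\lambda^{s+1}.$$

It follows that $R_s(L_h^p)\ge c\lambda^{-s}=ch^{\mu(s,p)}$. The last claim follows from theorem 2.2. □

## Appendix

### The proof of lemma 2.4

Write $y=(y',y_d)$. Let $H_i(y_d)=\max\{y_d,0\}^i/i!$ for $i\ge1$, let $H_0$ be the Heaviside function, and let $H_{-i}$ be its $i$th derivative. Then $H_i'=H_{i-1}$ for all integers $i$.

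Denote by $X_+$ the finite-dimensional space of distributions on $D$ of the form

$$\sum_{i=-3}^qb_i(y')H_i(y_d),\qquad b_i\in\mathbb P_{q+1}(\mathbb R^{d-1})^n. \tag{A.1}$$

The coefficients $b_i$ are uniquely determined by the distribution. Since the elements of $X_+$ vanish for $y_d<0$, the sum $X=\mathbb P_q^n\oplus X_+$ is direct. Fix norms on all these spaces.

Set $E(j,r)=jH_0+rH_{-1}$, and let $\widetilde P$ be the formal adjoint of $P$. The left-hand side of identity (2.6) equals $\langle\widetilde P(v+E(j,r)),w\rangle$. Moreover, $\widetilde Pv\in\mathbb P_q^n$ and $\widetilde PE(j,r)\in X_+$.

We claim that the map $(j,r)\mapsto\widetilde PE(j,r)$ is injective. Suppose that $(j,r)\ne0$, write $E(j,r)$ in the form (A.1), and let $i_0\ge-1$ be the smallest index with $b_{i_0}\ne0$. If $P$ has order $m$, then the coefficient of $H_{i_0-m}$ in $\widetilde PE(j,r)$ is $(-1)^mP_m(e_d)^Tb_{i_0}$. It is nonzero because $e_d$ is noncharacteristic, which proves the claim.

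The map depends continuously on the coefficients of $P$. By compactness of $\mathscr P$, and since the projection of $X$ onto $X_+$ is bounded,

$$|(j,r)|\le C|\widetilde PE(j,r)|\le C\big|\widetilde P(v+E(j,r))\big| \tag{A.2}$$

for all $v$, $j$, and $r$, uniformly in $P\in\mathscr P$. Therefore,

$$\widetilde P(v+E(j,r))\mapsto\Lambda(j,r)$$

is a well-defined linear functional on a subspace of $X$, of norm at most $C|\Lambda|$. Extend it to a functional $\Lambda^*$ on $X$ with the same norm.

Finally, $X$ is a finite-dimensional space of distributions, so the map $w\mapsto\langle\cdot,w\rangle$ from $C_0^\infty(D)^n$ to $X'$ is surjective. Fix a linear right inverse, which is independent of $P$, and let $w$ be the image of $\Lambda^*$. Then identity (2.6) holds. Since $X'$ is finite dimensional, $\|w\|_{C^i}\le C_i|\Lambda^*|\le C_i'|\Lambda|$ for each $i$. □
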